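\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage[margin=26mm]{geometry}
\usepackage{enumitem}
\setlist[enumerate]{label=\textup{(\roman*)},leftmargin=2.3em}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{result}[theorem]{Result}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\B}{\mathbb B}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle#1,#2\rangle}
\DeclareMathOperator{\diam}{diam}
\title[Gromov hyperbolicity on finite preimages]{Gromov hyperbolicity, the Carath\'eodory metric, and polynomial curves on finite preimages of $\C$-convex domains}
\author{Claude}
\date{Autonomous unpublished manuscript}
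\begin{document}
\begin{abstract}
We determine when the Kobayashi distance is Gromov hyperbolic on the finite holomorphic preimages of $\C$-convex domains of finite type. This class contains the strongly pseudoconvex domains, the $\C$-convex domains of finite type, and the finite type domains defined by sums of squares, among them Edigarian's counterexample to the question of Balogh and Bonk. On every such domain the inner Carath\'eodory distance is Gromov hyperbolic. The Kobayashi distance is Gromov hyperbolic exactly when it is quasi-isometric to the inner Carath\'eodory distance. We give two further equivalent conditions, one on holomorphic annuli and one on the volume of Kobayashi balls.

For special domains in $\C^3$ we turn this into a complete algebraic classification. From dimension four on, a new phenomenon appears. The domain $|w|^2+|f(z)|^2+|z|^{2m}<1$, where $f$ is homogeneous of degree less than $m$ with an isolated singularity, is Gromov hyperbolic if the hypersurface $f=1$ contains a polynomial curve. It is not Gromov hyperbolic if that hypersurface is complete hyperbolic.
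\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Let $\Omega\subset\C^n$ be a smoothly bounded pseudoconvex domain of finite D'Angelo type. Balogh and Bonk \cite{BB00} proved that its Kobayashi distance is Gromov hyperbolic when $\Omega$ is strongly pseudoconvex, and their work raised the same question for all domains of finite type. The answer is positive for convex domains \cite{Zim16}, for $n=2$ \cite{Fia22}, in Levi corank one \cite{Zha22}, and, by a recent theorem of Sarkar \cite{Sar26}, for $\C$-convex domains. Edigarian \cite{Edi26} has since shown that it is negative for
\begin{equation}\label{eq:edigarian}
 \{|w|^2+|z_1z_2(z_1-z_2)|^2+|z_1|^8+|z_2|^8<1\}\subset\C^3.
\end{equation}
So finite type is not the right condition, and the problem is to find the one that is.

The domain \eqref{eq:edigarian} is the preimage of a ball under a finite holomorphic map. We solve the problem, in every dimension, for all finite preimages of the domains treated by Sarkar. His complex supports control the target of the map. Everything that can go wrong in the preimage is then carried by long holomorphic annuli.

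\subsection{The main theorem}
Throughout, $D\subset\C^N$ is a bounded $\C$-convex domain with $C^\infty$ boundary of finite type, and $\rho$ is a defining function for $D$. A bounded domain $\Omega\subset\C^n$, $n\ge2$, is a \emph{finite preimage} of $D$ if there is a holomorphic map $G$ with discrete fibers, defined near $\overline\Omega$, such that $\rho\circ G$ is a defining function for $\Omega$. Then $G:\Omega\to D$ is proper, and $\Omega$ is smoothly bounded, pseudoconvex and of finite type. Every smoothly bounded strongly pseudoconvex domain is a finite preimage of a strongly convex one \cite{For76}.

We write $\kappa$ and $\gamma$ for the infinitesimal Kobayashi and Carath\'eodory metrics, normalized by $\kappa_\D(0;v)=|v|$. Their integrated distances are the Kobayashi distance $k$ and the inner Carath\'eodory distance $c^i$. Let $\ell$ be the integrated distance of $\kappa_D(G(x);dG_xv)$ on $\Omega$. Let $\mu$ be the volume measure of the pullback by $G$ of the Bergman metric of $D$. If $D$ is the unit ball and $r=|G|^2-1$, then $\ell$ comes from the Levi form of $-\log(-r)$, and $\mu$ is a constant multiple of the Monge--Amp\`ere measure of this function. The \emph{inner part} of an annulus $\{\alpha<|\zeta|<\beta\}$, $0\le\alpha<\beta<\infty$, is $\{2\alpha<|\zeta|<\beta/2\}$.

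\begin{theorem}[Characterization of Gromov hyperbolicity]\label{thm:main}
Let $\Omega$ be a finite preimage of $D$. Then $c^i_\Omega$ and $\ell$ are Gromov hyperbolic, and the identity map is a quasi-isometry between them. Moreover, the following conditions are equivalent.
\begin{enumerate}
\item $(\Omega,k_\Omega)$ is Gromov hyperbolic.
\item There are $A,B>0$ with $k_\Omega\le Ac^i_\Omega+B$.
\item There is $C>0$ such that every holomorphic map from an annulus to $\Omega$ sends the inner part to a set of $k_\Omega$-diameter at most $C$.
\item There are $R,c>0$ such that every $k_\Omega$-ball of radius $R$ has $\mu$-measure at least $c$.
\end{enumerate}
\end{theorem}

\begin{remark}
Since $c^i_\Omega\le k_\Omega$, the theorem says that on these domains Gromov hyperbolicity is the same as a coarse form of Lempert's equality of the invariant distances. It also says that the question of Balogh and Bonk has a positive answer on the whole class, including \eqref{eq:edigarian}, if the Kobayashi metric is replaced by the Carath\'eodory metric.
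\end{remark}

\subsection{Cells and annuli}
The four conditions are compared through one family of sets. For $x\in\Omega$ and $R>0$, the \emph{cell} $U_R(x)$ is the connected component containing $x$ of
\[
 \{y\in\Omega:k_D(G(x),G(y))<R\}.
\]
If the cells have uniformly bounded Kobayashi diameter, then Sarkar's two-depth estimate gives hyperbolicity (Proposition~\ref{prop:cells-gh}). For the converse, we observe that the middle of a long annulus in a cell is almost parallel to the boundary. It can therefore be pushed far towards the boundary, and hyperbolicity forces the annulus to be short (Proposition~\ref{prop:gh-annuli}). Finally, a small cell can be crossed along a bounded number of annuli (Proposition~\ref{prop:annuli-cells}).

\subsection{Special domains in dimension three}
Let $g$ be a holomorphic map with discrete fibers on an open subset of $\C^{n-1}$. Suppose that $\{|g|\le1\}$ is compact, that $\{|g|<1\}$ is connected, and that $d|g|^2\ne0$ where $|g|=1$. Then
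\[
 \Omega_g=\{(z,w):|g(z)|^2+|w|^2<1\}
\]
is a finite preimage of a ball. These are the bounded forms of Kohn's special domains \cite{Koh79}. In $\C^3$ we can decide their hyperbolicity from a power series.

\begin{theorem}[Classification in $\C^3$]\label{thm:three}
Let $n=3$. The Kobayashi distance of $\Omega_g$ is Gromov hyperbolic if and only if, at every point $z_0$ with $|g(z_0)|<1$, there are local holomorphic coordinates $(x,y)$ and positive integers $a,b$ such that
\begin{equation}\label{eq:diagonal}
 |g-g(z_0)|\asymp|x|^a+|y|^b\qquad\text{near }z_0.
\end{equation}
\end{theorem}

Condition \eqref{eq:diagonal} holds automatically outside the finite set where $dg=0$. It fails for \eqref{eq:edigarian}, for $g=(z_1^3,z_1z_2,z_2^3)$, and for the map $g=(z_1^4-z_2^5,z_2^8)$ used by Du \cite{Du26}.

\subsection{Polynomial curves}
Condition \eqref{eq:diagonal} is a form of semiregularity, or $h$-extendibility \cite{DH94,Yu94}, which means that the Catlin and D'Angelo multitypes agree. To our knowledge, all finite type domains previously known to be Gromov hyperbolic are semiregular. In higher dimensions this is not the right condition either.

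Let $n\ge4$, and let $f$ be a homogeneous polynomial of degree $d\ge2$ on $\C^{n-1}$ with $df\ne0$ off the origin. For an integer $m>d$, put
\[
 \Omega_{f,m}=\{|w|^2+|f(z)|^2+|z|^{2m}<1\}\subset\C^n,\qquad X_f=\{f=1\}\subset\C^{n-1}.
\]
This domain is strongly pseudoconvex off the circle $z=0$. On the circle its D'Angelo type is $2m$ and its Catlin multitype is $(1,2d,\ldots,2d)$. It is therefore never semiregular.

\begin{theorem}[Hyperbolicity and polynomial curves]\label{thm:curves}
With this notation, the following hold.
\begin{enumerate}
\item If there is a nonconstant polynomial map $\C\to X_f$, then the Kobayashi distance of $\Omega_{f,m}$ is Gromov hyperbolic.
\item If the Kobayashi pseudodistance of $X_f$ is unbounded, then the Kobayashi distance of $\Omega_{f,m}$ is not Gromov hyperbolic.
\end{enumerate}
\end{theorem}

Thus the Fermat polynomial of any degree gives a Gromov hyperbolic domain, whereas a general polynomial of large degree does not (Corollary~\ref{cor:fermat}). In particular, for $n\ge4$, the D'Angelo type and the Catlin multitype do not determine Gromov hyperbolicity.

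\subsection{Relation to earlier work}
Our estimates for $D$ come from Nikolov--Pflug--Zwonek \cite{NPZ11} and Sarkar \cite{Sar26}. Comparing an invariant distance with a hyperbolic cone over the boundary is the method of Balogh--Bonk \cite{BB00} and Bonk--Schramm \cite{BS00}. Lemma~\ref{lem:collar} is a coarse relative of the expanding-collar theorem of Wang and Zimmer \cite{WZ24}. The covering of a punctured disc by boundedly many discs and annuli is an idea from the theory of analytic parametrizations; see \cite{FY17,BN19}.

Edigarian \cite{Edi26} was the first to use a hyperbolic level set of a homogeneous polynomial as an obstruction. He also observed that bounded holomorphic functions are almost constant along it. Part (ii) of Theorem~\ref{thm:curves} and the last case in the proof of Theorem~\ref{thm:three} develop his idea.

We do not treat arbitrary pseudoconvex domains of finite type. We also do not prove that the two cases of Theorem~\ref{thm:curves} are exhaustive.

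\subsection{Plan of the paper}
Part~\ref{part:general}, made up of Sections~\ref{sec:cells} to~\ref{sec:projection}, proves Theorem~\ref{thm:main}. Part~\ref{part:special} concerns special domains. Section~\ref{sec:sublevel} reduces the problem to the sublevel sets of $g$, and Sections~\ref{sec:three} and~\ref{sec:curves} prove Theorems~\ref{thm:three} and~\ref{thm:curves}.

\part{The general characterization}\label{part:general}

\section{Complex supports and cells}\label{sec:cells}
This section collects the facts about $D$ that we need and transfers them to $\Omega$. We write $\delta_D$ and $\delta$ for the Euclidean distances to $\partial D$ and $\partial\Omega$, and $\nu_D$ and $\nu$ for the outward unit normals. Constants $c,C$ may change from line to line. For $a\in D$ put
\[
 q(a;v)=\sup_\phi\frac{|d\phi(v)|}{|\phi(a)|},
\]
where $\phi$ runs over the complex affine functions without zeros in $D$.

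\begin{result}[{\cite{NPZ11}; \cite[Lemmas 2.1 and 2.2, Theorem 4.1, Section 6.1]{Sar26}}]\label{res:D}
The function $q(a;\cdot)$ is a complex norm, and $a+v\in D$ when $q(a;v)<1$. Moreover, the following hold.
\begin{enumerate}
\item $\frac14q\le\gamma_D\le\kappa_D\le q$, and the Bergman metric of $D$ is comparable to $q$. Also $q(a;v)\le|v|/\delta_D(a)$.
\item $|\log\delta_D(a)-\log\delta_D(b)|\le4k_D(a,b)$.
\item There are $C,M,u_0>0$ such that, for $b\in\partial D$, $0<s\le u\le u_0$ and $v\in\C^N$,
\[
 q(b-u\nu_D(b);v)\le C(s/u)^{1/M}q(b-s\nu_D(b);v).
\]
\end{enumerate}
\end{result}

By (i), a branch of $\log\phi$ changes along a curve by at most four times its Kobayashi length. Hence $k_D(a,b)\le R$ implies
\begin{equation}\label{eq:ambient}
 q(a;b-a)\le e^{4R}-1,\qquad e^{-4R}q(a;\cdot)\le q(b;\cdot)\le e^{4R}q(a;\cdot).
\end{equation}
In the other direction, an affine disc shows that
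\begin{equation}\label{eq:ambient-converse}
 q(a;b-a)\le\tfrac12\quad\Longrightarrow\quad k_D(a,b)\le2q(a;b-a).
\end{equation}
Since $\rho\circ G$ is a defining function, the quotient $(\delta_D\circ G)/\delta$ is smooth and positive up to $\partial\Omega$, near $\partial\Omega$.

\begin{lemma}\label{lem:small}
Fix $R>0$. On $U_R(x)$ we have $\delta\asymp\delta(x)$, with constants depending on $R$. The Euclidean diameter of $U_R(x)$ tends to zero as $\delta(x)\to0$.
\end{lemma}
\begin{proof}
The first assertion follows from Result~\ref{res:D}(ii). Taking $u=u_0$ in (iii) gives $q(a;v)\ge c\delta_D(a)^{-1/M}|v|$. By \eqref{eq:ambient}, the diameter of $G(U_R(x))$ tends to zero. A Hausdorff limit of closures of such cells is thus a connected subset of a fiber of $G$, hence a point.
\end{proof}

We shall treat three distances at once. A length distance $\varrho$ on $\Omega$ is \emph{admissible} if
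\[
 \ell/4\le\varrho\le k_\Omega.
\]
By Result~\ref{res:D}(i), the distances $\ell$, $c^i_\Omega$ and $k_\Omega$ are admissible. The open $\varrho$-ball of radius $R$ about $x$ is connected, so it lies in $U_{4R}(x)$. The cells $U_R(x)$ shrink to $x$ as $R\to0$, and they are relatively compact. Hence $\varrho$ induces the usual topology and is proper and geodesic. We say that $\varrho$ has \emph{bounded cells} if $\sup_x\diam_\varrho U_\eta(x)<\infty$ for some $\eta>0$.

Fix a small $\delta_0>0$. For $p,p'\in\partial\Omega$ and $t\ge0$, put
\[
 p_t=p-\delta_0e^{-t}\nu(p),\qquad \varrho_t(p,p')=\varrho(p_t,p'_t).
\]
Let $h(x)=\max\{0,\log(\delta_0/\delta(x))\}$, so that $h(p_t)=t$. From $\kappa_\Omega(x;v)\le|v|/\delta(x)$ and Result~\ref{res:D}(ii) we get
\begin{equation}\label{eq:height}
 \varrho(p_t,p_s)\le|t-s|,\qquad |h(x)-h(y)|\le16\varrho(x,y)+C.
\end{equation}
In particular, the rays $t\mapsto p_t$ are uniform quasigeodesics. We also use repeatedly that $|y-x|\le\delta(x)/2$ implies $\varrho(x,y)\le1$.

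\section{A coarse collar criterion}\label{sec:collar}
Here we show that an admissible distance is hyperbolic exactly when nearby normal rays merge as they move inwards. The proof also supplies a metric on the boundary, which we need in the next section.

\begin{lemma}\label{lem:collar}
An admissible distance $\varrho$ is Gromov hyperbolic if and only if there is $C_1$ with the following property. For every $R$ there are $t_0\ge T>0$ such that
\begin{equation}\label{eq:merge}
 t\ge t_0,\quad\varrho_t(p,p')\le R\quad\Longrightarrow\quad\varrho_{t-T}(p,p')\le C_1.
\end{equation}
In this case there are a metric $d_\infty$ on $\partial\Omega$ and $\sigma>0$ such that, for every $R$,
\begin{equation}\label{eq:visual}
\begin{aligned}
 \varrho_t(p,p')\le R\ &\Longrightarrow\ d_\infty(p,p')\le C_Re^{-\sigma t},\\
 d_\infty(p,p')\le Re^{-\sigma t}\ &\Longrightarrow\ \varrho_t(p,p')\le C_R.
\end{aligned}
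\end{equation}
\end{lemma}
\begin{proof}
Suppose that $\varrho$ is hyperbolic and that $\varrho_t(p,p')\le R$. Form a quadrilateral from the normal segments $p_{[0,t]}$ and $p'_{[0,t]}$, a geodesic from $p_0$ to $p'_0$, and a geodesic from $p_t$ to $p'_t$. By stability of quasigeodesics, $p_{t-T}$ is within a uniform distance of one of the last three sides. By \eqref{eq:height}, it is not close to the last side once $T$ is large in terms of $R$. If it is close to the geodesic from $p_0$ to $p'_0$, then $t-T$ is bounded. If it is close to $p'_s$, then $|s-(t-T)|$ is bounded. In both cases $\varrho_{t-T}(p,p')\le C_1$, with $C_1$ independent of $R$.

Conversely, assume \eqref{eq:merge}. Apply it once with $R$, and then repeatedly with $C_1$ in place of $R$. Use \eqref{eq:height} at the intermediate levels and compactness at the bounded levels. We obtain $C_0\ge\sup\varrho_0$, independent of $R$, and numbers $T(R)$ such that
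\begin{equation}\label{eq:merge-all}
 \varrho_t(p,p')\le R\quad\Longrightarrow\quad\varrho_s(p,p')\le C_0\quad\text{for }0\le s\le t-T(R).
\end{equation}
Let $\tau(p,p')=\sup\{t:\varrho_t(p,p')\le C_0\}$. By Lemma~\ref{lem:small}, this is finite when $p\ne p'$. Using \eqref{eq:merge-all} with $R=C_0$ and with $R=2C_0$, we get
\[
 \tau(p,p'')\ge\min\{\tau(p,p'),\tau(p',p'')\}-C.
\]
By Frink's lemma \cite[Section 2.2]{BuS07}, $e^{-\sigma\tau}$ is comparable to a metric $d_\infty$ for small $\sigma>0$. We normalize $d_\infty$ to have diameter one. Now \eqref{eq:visual} follows from \eqref{eq:merge-all} and \eqref{eq:height}.

By \cite[Section 7]{BS00}, the formula
\[
 \widehat d(p_t,p'_s)=2\log\frac{d_\infty(p,p')+e^{-\sigma\min\{t,s\}}}{e^{-\sigma(t+s)/2}}
 =\sigma\bigl(t+s-2\min\{t,s,\tau(p,p')\}\bigr)+O(1)
\]
defines a Gromov hyperbolic metric on the collar. Map $\Omega$ to the collar by the identity on the collar and by a constant on the rest. Joining two points through the level $\min\{t,s,\tau\}$ gives $\varrho\le C\widehat d+C$. If $\varrho(x,y)\le1$, then \eqref{eq:height} and \eqref{eq:visual} give $\widehat d(x,y)\le C$. Subdividing a geodesic, we obtain $\widehat d\le C\varrho+C$.

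Our map is therefore a quasi-isometric embedding into a hyperbolic metric space. That space embeds isometrically in a geodesic hyperbolic space \cite[Theorem 4.1]{BS00}. Hence $\varrho$ is hyperbolic by \cite[Theorem III.H.1.9]{BH99}.
\end{proof}

\section{Translating cells and annuli}\label{sec:translate}
The two propositions of this section rest on translations in a normal direction. We translate a cell inwards to prove hyperbolicity, and we translate pieces of an annulus outwards to exploit it.

\begin{proposition}\label{prop:cells-gh}
An admissible distance with bounded cells is Gromov hyperbolic.
\end{proposition}
\begin{proof}
Let $0<\eta<1$ be such that the cells $U_\eta$ have bounded diameter. We verify \eqref{eq:merge}. Suppose that $\varrho_t(p,p')\le R$. Put $x=p_t$, $x'=p_{t-T}$ and $U=U_{4R+1}(x)$, so that $p'_t\in U$.

For large $s$, the point $G(p_s)$ lies in a fixed nontangential cone at $b=G(p)$, at depth comparable to $\delta(p_s)$. It is therefore at bounded $k_D$-distance from $b-\delta(p_s)\nu_D(b)$. By \eqref{eq:ambient} and Result~\ref{res:D}(iii), if $t-T$ is large, then
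\[
 q(G(x');\cdot)\le Ce^{-T/M}q(G(x);\cdot),
\]
with $C$ independent of $T$. Let $\Theta(y)=y+x'-x$. For $y\in U$ we have
\[
 G(\Theta y)-G(x')=G(y)-G(x)+O\bigl(\delta(x')|y-x|\bigr).
\]
Consequently,
\[
 q\bigl(G(x');G(\Theta y)-G(x')\bigr)\le C_Re^{-T/M}+C\diam U,
\]
where the diameter is Euclidean. Choose first $T$ and then $t_0$ so large that the right side is less than $\eta/2$ for $t\ge t_0$. This is possible by Lemma~\ref{lem:small}. By \eqref{eq:ambient-converse}, the connected set $\Theta U$ lies in $U_\eta(x')$. Hence $\varrho(x',\Theta p'_t)$ is bounded independently of $R$. Finally,
\[
 |\Theta p'_t-p'_{t-T}|\le\delta(x')|\nu(p)-\nu(p')|\le\delta(x')/2
\]
for large $t$. This gives \eqref{eq:merge}, and Lemma~\ref{lem:collar} applies.
\end{proof}

We turn to annuli. Let $F$ be holomorphic on $\{\alpha<|\zeta|<\beta\}$, with values in the unit ball of a normed space. Cauchy's estimates for its Laurent coefficients give
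\begin{equation}\label{eq:laurent}
 \|\zeta F'(\zeta)\|\le9\,\omega(\zeta),\qquad \omega(\zeta)=\frac\alpha{|\zeta|}+\frac{|\zeta|}\beta,\qquad \tfrac32\alpha\le|\zeta|\le\tfrac23\beta.
\end{equation}
This settles the Carath\'eodory case at once.

\begin{lemma}\label{lem:cara}
Every holomorphic map $f$ from an annulus to $\Omega$ sends the inner part to a set of uniformly bounded $c^i_\Omega$-diameter, and hence of uniformly bounded $\ell$-diameter.
\end{lemma}
\begin{proof}
Apply \eqref{eq:laurent} to the compositions of $f$ with the holomorphic maps $\Omega\to\D$. This gives $\gamma_\Omega(f(\zeta);\zeta f'(\zeta))\le9\omega(\zeta)$ on the inner part. Now integrate along a circular arc and a radial segment.
\end{proof}

We say that $\varrho$ has \emph{bounded annuli} if the conclusion of Lemma~\ref{lem:cara} holds for $\varrho$, for all those $f$ such that $G\circ f$ takes values in some $k_D$-ball of radius one. The next proposition is the main step in the necessary direction.

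\begin{proposition}\label{prop:gh-annuli}
A Gromov hyperbolic admissible distance has bounded annuli.
\end{proposition}
\begin{proof}
Let $f$ be as above. Its image lies in a cell $U_2(x)$, on which $h=t+O(1)$ with $t=h(x)$. If $t$ is bounded, then the image lies in a fixed compact set. So we may assume that $t$ is large.

Fix $\zeta_0$ in the inner part, put $\omega=\omega(\zeta_0)$, and let $\varphi(\xi)=f(\zeta_0e^{\xi/4})$ for $\xi\in\D$. Apply \eqref{eq:laurent} to $f$ with the Euclidean norm, and to $G\circ f-G(x)$ with the norm $q(G(x);\cdot)$. In view of \eqref{eq:ambient}, we get
\[
 |\varphi(\xi)-\varphi(0)|\le C\omega,\qquad k_D\bigl(G(\varphi(\xi)),G(\varphi(0))\bigr)\le C\omega.
\]
Let $p(\xi)$ be the boundary point nearest to $\varphi(\xi)$, and put $p=p(0)$ and $\delta_1=\delta(\varphi(0))$. By Result~\ref{res:D}(ii) and the smoothness of $(\delta_D\circ G)/\delta$, there is a uniform constant $K$ with
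\begin{equation}\label{eq:flat}
 |\delta(\varphi(\xi))-\delta_1|+\delta_1|\nu(p(\xi))-\nu(p)|\le\tfrac12K\omega\delta_1.
\end{equation}
We claim that
\begin{equation}\label{eq:step}
 d_\infty(p,p(\xi))\le Ce^{-\sigma t}\omega^\sigma,\qquad|\xi|\le\tfrac12.
\end{equation}
If $K\omega\ge1$, this follows from \eqref{eq:visual}, because $\varrho(\varphi(0),\varphi(\xi))\le1$. Otherwise put $\delta_2=K\omega\delta_1$, and consider the holomorphic disc
\[
 \widetilde\varphi=\varphi+(\delta_1-\delta_2)\nu(p).
\]
By \eqref{eq:flat}, the point $\widetilde\varphi(\xi)$ lies within Euclidean distance $\delta_2/2$ of $p(\xi)-\delta_2\nu(p(\xi))$. Thus $\widetilde\varphi$ maps $\D$ into $\Omega$. Since $\varrho\le k_\Omega$, it follows that $\varrho_s(p,p(\xi))\le2$ for $|\xi|\le\frac12$, where
\[
 s=\log(\delta_0/\delta_2)=t+\log(1/\omega)+O(1).
\]
Now \eqref{eq:visual} gives \eqref{eq:step}.

Join two points of the inner part by a circular arc followed by a radial segment. Cut each of these into steps of logarithmic length $1/8$, except for a shorter last step. The values of $\omega^\sigma$ at the division points have a uniformly bounded sum, because $\omega$ decays geometrically away from the two ends of the annulus. By \eqref{eq:step} and the triangle inequality, the boundary projections of the two image points are at $d_\infty$-distance at most $Ce^{-\sigma t}$. The second line of \eqref{eq:visual}, together with \eqref{eq:height}, bounds the $\varrho$-distance between the image points.
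\end{proof}

\section{Uniform projections and the proof of Theorem~\ref{thm:main}}\label{sec:projection}
To close the circle of implications, we represent a small cell inside a branched covering of a ball, with uniform bounds on the degree and on the branching.

For $x\in\Omega$ and $a=G(x)$, John's theorem gives a complex linear automorphism $A_x$ of $\C^N$ with $q(a;A_xv)\le|v|\le\sqrt N\,q(a;A_xv)$. Put $G_x=A_x^{-1}(G-a)$. Let $\mu_x$ be the volume measure of the pullback of the Euclidean metric by $G_x$. By \eqref{eq:ambient}, we have $\mu\asymp\mu_x$ on $\{y:k_D(a,G(y))<R\}$, with constants depending on $R$.

\begin{lemma}\label{lem:finite}
There is an integer $m$ such that, for every affine map $\Lambda:\C^N\to\C^n$ and every complex line $L\subset\C^n$, each of the sets
\[
 \{y\in\Omega:\Lambda G(y)=0\},\qquad\{y\in\Omega:\Lambda G(y)\in L,\ \det d(\Lambda G)_y=0\}
\]
has at most $m$ isolated points. Moreover, for all $R,\eta>0$ and $x\in\Omega$,
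\begin{equation}\label{eq:volume}
 \mu_x\{|G_x|<R\}\le C_R,\qquad \mu(U_\eta(x))\ge c_\eta>0.
\end{equation}
\end{lemma}
\begin{proof}
Take a finite union of closed balls which contains $\overline\Omega$ and lies in the domain of $G$. Normalize the coefficients of the equations so that they are bounded. The solution sets in this union are then fibers of a bounded semianalytic set. By Gabrielov's theorem \cite[Theorem 3.14]{BM88}, their numbers of connected components are uniformly bounded.

The density of $\mu_x$ is the sum of $|\det d(\pi G_x)|^2$ over the coordinate projections $\pi:\C^N\to\C^n$. Each $\pi G_x$ takes every value at most $m$ times off its critical set. This gives the first inequality in \eqref{eq:volume}.

For small $\theta$, the component of $\{|G_x|<\theta\}$ containing $x$ lies in $U_\eta(x)$, by \eqref{eq:ambient-converse}. The map $G_x$ sends it properly onto an $n$-dimensional analytic subset of $\{|v|<\theta\}$ through the origin. Lelong's lower bound for the volume of such a set gives the second inequality.
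\end{proof}

We also need an elementary covering of a disc with punctures.

\begin{lemma}\label{lem:planar}
Let $S\subset\D$ have at most $m$ points, and let $K\ge2$. Then $\{|\zeta|<\frac12\}\setminus S$ is covered by at most $C(m,K)$ sets of the following two kinds:
\begin{enumerate}
\item discs whose concentric doubles lie in $\D\setminus S$;
\item annuli $\{K\alpha<|\zeta-s|<\beta/K\}$ such that $\{\alpha<|\zeta-s|<\beta\}\subset\D\setminus S$.
\end{enumerate}
\end{lemma}
\begin{proof}
The points at distance at least $1/(8K)$ from $S$ are covered by boundedly many discs of the first kind. Let $\zeta$ be any other point, and let $s\in S$ be nearest to it. List in increasing order the numbers $0$ and $\frac14$ and those distances $|s'-s|$, $s'\in S$, which are less than $\frac14$.

If $K\alpha<|\zeta-s|<\beta/K$ for two consecutive entries $\alpha<\beta$, then $\zeta$ lies in one of boundedly many annuli of the second kind. Otherwise $\beta/K\le|\zeta-s|\le K\beta$ for a positive entry $\beta$. For fixed $s$ and $\beta$, these points form a set of diameter at most $2K\beta$ whose distance to $S\cup\partial\D$ is at least $\beta/K$. Such a set is covered by boundedly many discs of the first kind.
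\end{proof}

\begin{proposition}\label{prop:annuli-cells}
An admissible distance with bounded annuli has bounded cells.
\end{proposition}
\begin{proof}
Suppose not, and choose $x_j$ with $\diam_\varrho U_{1/j}(x_j)>j$. Put $G_j=G_{x_j}$. The sets $Z_j=G_j(\Omega)\cap\B^N$ are analytic of pure dimension $n$ in the unit ball. They contain the origin, and their volumes are bounded by \eqref{eq:volume}. By Bishop's theorem \cite[Section 15.5]{Chi89}, a subsequence converges to an analytic set $Z$ of pure dimension $n$.

Choose a unitary splitting $\C^N=\C^n\times\C^{N-n}$ and balls $B'$, $B''$ about the origin in the two factors such that
\[
 \overline{B'\times B''}\subset\tfrac12\B^N,\qquad Z\cap(\overline{B'}\times\partial B'')=\varnothing.
\]
If $N=n$, the second factor is absent. The same disjointness holds for $Z_j$ when $j$ is large. Let $W_j=G_j^{-1}(B'\times B'')\cap\Omega$, and let $H_j:W_j\to B'$ be the first component of $G_j$. The map $H_j$ is proper, so it is a branched covering. By Lemma~\ref{lem:finite}, its degree is at most $m$, and a line through a regular value contains at most $m$ critical values.

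Fix a regular value $u_0\in\frac12B'$. Let $y\in W_j$ be such that $u=H_j(y)$ is another regular value in $\frac12B'$. The line through $u_0$ and $u$ meets $B'$ in a disc, which we identify affinely with $\D$. Then $|u_0|,|u|<\frac12$. Apply Lemma~\ref{lem:planar} to the set $S$ of critical values in this disc, with $K=2^{m!}$.

Over a doubled disc of the first kind, the covering splits into at most $m$ holomorphic discs. So the preimage of the smaller disc is the union of at most $m$ sets of bounded $\varrho$-diameter.

Over an annulus $\{\alpha<|\zeta-s|<\beta\}$, each component of the covering is cyclic of degree at most $m$. After the substitution $\zeta=s+\xi^{m!}$, it is the holomorphic image of an annulus. The inner part of that annulus covers $\{K\alpha<|\zeta-s|<\beta/K\}$. Since $G(W_j)$ lies in the $k_D$-ball of radius one about $G(x_j)$, the hypothesis bounds the $\varrho$-diameter of the image of the inner part.

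Join $u$ to $u_0$ by a path in $\{|\zeta|<\frac12\}\setminus S$, and lift it starting at $y$. The lift is connected, and it is covered by boundedly many relatively open sets of bounded diameter. Hence $\varrho(y,H_j^{-1}(u_0))\le C$. By density, this holds for every $y\in H_j^{-1}(\frac12B')$.

Thus $H_j^{-1}(\frac12B')$ is covered by $m$ balls of radius $C+1$. By \eqref{eq:ambient}, it contains the connected set $U_{1/j}(x_j)$ for large $j$. That set has diameter at most $2m(C+1)$, which is a contradiction.
\end{proof}

We can now assemble the characterization, for every admissible distance.

\begin{theorem}\label{thm:admissible}
For an admissible distance $\varrho$, the following conditions are equivalent.
\begin{enumerate}[label=\textup{(\alph*)}]
\item $\varrho$ is Gromov hyperbolic.
\item $\varrho$ has bounded annuli.
\item $\varrho$ has bounded cells.
\item $\varrho\le C(\ell+1)$ for some $C$.
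\item The $\varrho$-balls of some fixed radius have $\mu$-measure bounded below.
\end{enumerate}
If they hold, then $\sup_x\diam_\varrho U_R(x)<\infty$ for every $R$.
\end{theorem}
\begin{proof}
Propositions~\ref{prop:gh-annuli}, \ref{prop:annuli-cells} and~\ref{prop:cells-gh} give (a)$\Rightarrow$(b)$\Rightarrow$(c)$\Rightarrow$(a). A curve of $\ell$-length less than $\eta$ lies in a cell $U_\eta$, so subdivision gives (c)$\Rightarrow$(d). Lemma~\ref{lem:cara} gives (d)$\Rightarrow$(b), and the second inequality in \eqref{eq:volume} gives (c)$\Rightarrow$(e).

Assume that all balls of radius $R_0$ have measure at least $c$, and fix $R$. If the connected set $U_R(x)$ has diameter greater than $4R_0l$, then it contains $l$ points at mutual distances at least $2R_0$. The open balls of radius $R_0$ about these points are disjoint, and they lie in $U_{R+4R_0}(x)$. By \eqref{eq:ambient} and the first inequality in \eqref{eq:volume}, the number $lc$ is bounded independently of $x$. This proves (e)$\Rightarrow$(c) and the last assertion.
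\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:cara}, both $c^i_\Omega$ and $\ell$ satisfy (b). Hence they are hyperbolic, and $\ell/4\le c^i_\Omega\le C(\ell+1)$. Now take $\varrho=k_\Omega$. Conditions (i), (ii) and (iv) are (a), (d) and (e). Finally, (ii) implies (iii) by Lemma~\ref{lem:cara}, and (iii) implies (b).
\end{proof}

\part{Special domains}\label{part:special}

\section{Reduction to sublevel sets}\label{sec:sublevel}
From now on $D$ is the unit ball, $\Omega=\Omega_g$ and $G=(g,w)$. Our first task is to remove the normal variable from the condition of bounded cells.

For a holomorphic map $g$, let $Y(g,z,\eps)$ be the component containing $z$ of $\{|g-g(z)|<\eps\}$. Call a sequence $(g_j,z_j,\eps_j)$ \emph{tame} if there is $C$ such that, along a subsequence, $Y(g_j,z_j,\eps_j)$ has diameter at most $C$ for the Kobayashi distance of $Y(g_j,z_j,C\eps_j)$. We shall use two simple sources of tameness.

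\begin{lemma}\label{lem:tame}
Let $g_j$ be holomorphic maps on open subsets of $\C^l$. The sequence $(g_j,z_j,\eps_j)$ is tame in each of the following cases.
\begin{enumerate}
\item There are holomorphic embeddings $\Phi_j$ of balls exhausting $\C^l$ such that $\Phi_j^{-1}(z_j)$ is bounded and $(g_j\circ\Phi_j-g_j(z_j))/\eps_j$ converges locally uniformly to a proper map.
\item We have $\eps_j\to0$ and $z_j\to z_\infty$, the maps $g_j$ converge near $z_\infty$ to a map $g_\infty$ with discrete fibers, and $dg_\infty(z_\infty)$ has rank at least $l-1$.
\end{enumerate}
\end{lemma}
\begin{proof}
In case (i), choose a ball $B$ about the origin which contains the points $\Phi_j^{-1}(z_j)$ and on whose boundary the limit has modulus greater than $2$. For large $j$, we have $Y(g_j,z_j,\eps_j)\subset\Phi_j(B)$ and $\Phi_j(2B)\subset Y(g_j,z_j,C\eps_j)$.

In case (ii), use $l-1$ components of $g_j-g_j(z_j)$ and one linear function as coordinates $(\xi,s)$ centered at $z_j$. After reordering the components, $g_j-g_j(z_j)=(\xi,h_j(\xi,s))$, where $h_j\to h_\infty$ on a fixed neighborhood of the origin. The map $h_\infty(0,\cdot)$ vanishes to a finite order $L$. Write $h_j(0,s)=\sum_ic_{ji}s^i$, and put
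\[
 \tau_j=\min_{1\le i\le L}(\eps_j/|c_{ji}|)^{1/i}.
\]
Then $\tau_j^L\le C\eps_j$. Along a subsequence, $h_j(\eps_j\xi,\tau_js)/\eps_j$ converges to $\Lambda\xi+P(s)$, where $\Lambda$ is linear and $P$ is a nonconstant polynomial. The map $(\xi,\Lambda\xi+P(s))$ is proper, so (i) applies.
\end{proof}

\begin{proposition}\label{prop:sublevel}
The following hold for $\Omega_g\subset\C^n$.
\begin{enumerate}
\item If $k_{\Omega_g}$ is Gromov hyperbolic and $|g(z_0)|<1$, then there is $C>1$ such that, for $z$ near $z_0$ and small $\eps$,
\begin{equation}\label{eq:sublevel}
 Y(g,z,\eps)\text{ has diameter at most }C\text{ in }Y(g,z,C\eps).
\end{equation}
\item Suppose that $(g,z_j,\eps_j)$ is tame whenever $\eps_j\to0$ and $z_j\to z_0$ with $|g(z_0)|<1$. Suppose also that $dg$ has rank at least $n-2$ where $|g|=1$. Then $k_{\Omega_g}$ is Gromov hyperbolic.
\end{enumerate}
\end{proposition}
\begin{proof}
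Let $x\in\Omega$ be near $p\in\partial\Omega$. Put $a=G(x)$, $\lambda=1-|a|^2$ and $W=\ip{G-a}{a}$. In the ball,
\[
 q(a;v)\asymp|\ip va|/\lambda+|v|/\sqrt\lambda.
\]
Since $d|G|^2\ne0$ at $p$, one of the coordinates of $\C^n$ can be replaced by $W$. This gives coordinates $(y',W)$ on a fixed neighborhood of $p$, depending continuously on $x$. Let $g_x(y')$ be the restriction of $G$ to $W=0$, and put $Y_x(\eps)=Y(g_x,x',\eps)$, where $x=(x',0)$.

We have $G=g_x(y')+O(|W|)$. By \eqref{eq:ambient} and \eqref{eq:ambient-converse}, there is $\theta>0$ such that, for each $R$ and all small $\lambda$,
\begin{equation}\label{eq:product}
\begin{gathered}
 Y_x(\theta\sqrt\lambda)\times\{|W|<\theta\lambda\}\subset U_1(x),\\
 U_R(x)\subset Y_x(E_R\sqrt\lambda)\times\{|W|<E_R\lambda\},\qquad E_R=C(e^{4R}-1).
\end{gathered}
\end{equation}
If $w(p)\ne0$, we take $y'=z$. On $W=0$ the coordinate $w$ is then an affine function of $g(z)$ with bounded coefficients, and so
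\begin{equation}\label{eq:slice}
 |g_x-a|\asymp|g-g(x')|.
\end{equation}

To prove (i), choose $x$ with $x'=z$ and with $\sqrt\lambda$ a large fixed multiple of $\eps$. By \eqref{eq:product} and \eqref{eq:slice}, the set $Y(g,z,\eps)\times\{0\}$ lies in $U_1(x)$. By Theorem~\ref{thm:admissible}, any two of its points are joined in $\Omega$ by a curve of bounded Kobayashi length. A holomorphic disc in $\Omega$ centered on this curve maps $\frac12\D$ into $U_R(x)$, with $R$ fixed. The projection to $z$ sends $U_R(x)$ into $Y(g,z,C\eps)$. Hence the projected curve has bounded Kobayashi length in $Y(g,z,C\eps)$.

To prove (ii), suppose that $k_\Omega$ does not have bounded cells. Choose $x_j$ with $\diam_{k_\Omega}U_{1/j}(x_j)>j$. After passing to a subsequence, $x_j\to p\in\partial\Omega$. Put $\eps_j=E_{1/j}\sqrt{\lambda_j}$. The sequence $(g_{x_j},x_j',\eps_j)$ is tame. If $w(p)\ne0$, this follows from the hypothesis and \eqref{eq:slice}. If $w(p)=0$, it follows from Lemma~\ref{lem:tame}(ii), because $dG_p$ has kernel of dimension at most one.

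Since $E_{1/j}\to0$, the product $Y_{x_j}(C\eps_j)\times\{|W|<\theta\lambda_j\}$ lies in $\Omega$ for large $j$. By \eqref{eq:product}, the cell $U_{1/j}(x_j)$ has bounded diameter in this product along a subsequence. This is a contradiction, and Theorem~\ref{thm:admissible} completes the proof.
\end{proof}

\section{The classification in dimension three}\label{sec:three}
This section proves Theorem~\ref{thm:three}. The sets $Y(g,z,\eps)$ do not change when a constant is added to $g$. We therefore work with a germ $g$ at $z_0=0\in\C^2$ with $g(0)=0$.

\subsection{Sufficiency}
Assume \eqref{eq:diagonal}, and give $x$ and $y$ the weights $1/a$ and $1/b$. Then $g$ has no terms of weight less than one, and its part $g_0$ of weight one is a proper map. Let $z_j\to0$ and $\eps_j\to0$, and put
\[
 s_j=\max\{\eps_j,|g(z_j)|\},\qquad \Phi_j(x,y)=(s_j^{1/a}x,s_j^{1/b}y).
\]
Then $g\circ\Phi_j/s_j\to g_0$. Along a subsequence, $\Phi_j^{-1}(z_j)\to z_\infty$ and $\eps_j/s_j$ converges.

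If the limit of $\eps_j/s_j$ is positive, then $(g,z_j,\eps_j)$ is tame by Lemma~\ref{lem:tame}(i). Otherwise $|g_0(z_\infty)|=1$, and Euler's identity gives $dg_0(z_\infty)\ne0$. Then Lemma~\ref{lem:tame}(ii) applies to the rescaled maps. Since also $dg\ne0$ where $|g|=1$, Proposition~\ref{prop:sublevel}(ii) gives hyperbolicity.

\subsection{The initial form}
For the converse, assume \eqref{eq:sublevel} near the origin. Let $a$ be the order of $g$, and choose coordinates in which $x^a$ occurs in $g$. Let $b\ge a$ be the largest number such that every monomial $x^iy^j$ of $g$ satisfies $i/a+j/b\ge1$. Let $g_0$ be the part of $g$ on which equality holds.

If $g_0=(x-cy^{b/a})^av$ with $b/a$ an integer and $v$ a constant vector, replace $x$ by $x-cy^{b/a}$. This increases $b$. The number $b$ lies in $\mathbb Z/a!$. It is at most the order of $g(0,y)$, which is bounded by the \L ojasiewicz exponent of $g$. So the process stops, and we may assume that $g_0$ is not of this form.

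If $g_0$ vanishes only at the origin, then $b$ is an integer and \eqref{eq:diagonal} holds. We suppose that $g_0$ has another zero and derive a contradiction.

Choose coprime integers $m_1\ge m_2\ge1$ with $m_1a=m_2b=d$, and write $s\cdot(x,y)=(s^{m_1}x,s^{m_2}y)$. Then
\[
 g^s(z):=s^{-d}g(s\cdot z)=g_0(z)+O(s)
\]
locally uniformly. Up to constant factors, the irreducible weighted homogeneous polynomials are $x$, $y$ and $x^{m_2}-cy^{m_1}$ with $c\ne0$. One of them, say $F$, divides all components of $g_0$. Write $g_0=F^kg_1$ with $k$ maximal.

\subsection{The case of a nonconstant cofactor}
Suppose that $g_1$ is not constant. We construct a positive pluriharmonic function which violates Harnack's inequality.

Take $z^*\ne0$ with $F(z^*)=0$, and a vector $e$ transversal to $\{F=0\}$ at $z^*$. Then $g_0(z^*+\xi e)=\xi^k(v+O(\xi))$ with $v\ne0$. Choose a linear functional $\Lambda$ with $\Lambda v\ne0$, and put $u=\Lambda g$. The initial form of $u$ is $F^k\Lambda g_1$, which is not a constant multiple of a power of $F$. By Puiseux's theorem, the initial form of an irreducible germ is a constant times a power of one irreducible weighted homogeneous polynomial. Hence $u$ has a factor $\psi$ whose initial form has weighted degree $d_1>0$ and does not vanish at $z^*$.

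Fix $0<\theta<1/(2d+2)$. For small $\lambda>0$ put $\eps=\lambda^{d+1/2}$, and consider the path
\[
 z(t)=t\cdot\bigl(z^*+(\eps/t^d)^{1/k}e\bigr),\qquad\lambda\le t\le\lambda^{1-\theta}.
\]
On this path $\eps/t^d\le\lambda^{1/2}$ and $t^{d+1}=o(\eps)$. Therefore, uniformly as $\lambda\to0$,
\begin{equation}\label{eq:path}
 g(z(t))=\eps(v+o(1)),\qquad|\psi(z(t))|\asymp t^{d_1}.
\end{equation}
Put $Y_\eta=Y(g,z(\lambda),\eta\eps)$. For each fixed $\eta>0$, the path lies in $Y_\eta$ when $\lambda$ is small. If $\eta_0$ is small, then $u$ has no zeros on $Y_{\eta_0}$, so $0<|\psi|\le1$ there.

Let $\eta_i=\eta_0C^{-i}$, with $C$ as in \eqref{eq:sublevel}, and let $S_i=\sup_{Y_{\eta_i}}|\psi|$. Along a sequence $\lambda\to0$, all the limits
\[
 \sigma_i=\lim\frac{\log S_i}{\log\lambda}\in[0,d_1]
\]
exist. They are nondecreasing in $i$, so $\sigma_{i+1}-\sigma_i\to0$.

The function $\log(S_i/|\psi|)$ is nonnegative and pluriharmonic on $Y_{\eta_i}$. By \eqref{eq:sublevel} and Harnack's inequality on holomorphic discs, its supremum over $Y_{\eta_{i+1}}$ is at most $e^{2C}$ times its infimum over that set. The infimum is $(\sigma_{i+1}-\sigma_i+o(1))\log(1/\lambda)$. By \eqref{eq:path}, the supremum is at least $(\theta d_1+o(1))\log(1/\lambda)$. Thus
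\[
 \theta d_1\le e^{2C}(\sigma_{i+1}-\sigma_i)
\]
for every $i$, which is impossible.

\subsection{The case of a constant cofactor}
Suppose now that $g_1$ is constant. The form $g_0$ contains $x^a$ and at least one other monomial, so $F$ is neither $x$ nor $y$. Our choice of coordinates excludes $m_2=1$. Hence
\[
 \Gamma=\{F=1\}=\{x^{m_2}-cy^{m_1}=1\}
\]
is a smooth irreducible curve of genus $(m_1-1)(m_2-1)/2\ge1$ with one end. In particular, $k_\Gamma$ is unbounded.

A linear change in the target only changes the constant in \eqref{eq:sublevel}. So we may write $g^s=(u^s,\widetilde g^s)$, with $u^s=F^k+O(s)$ and $\widetilde g^s=O(s)$. Near any compact subset of $\Gamma$, and for small $s$, define $\tau=(u^s)^{1/k}=F+O(s)$. The expansions of $\tau$ and $\widetilde g^s$ in powers of $s$ have coefficients in $\C[x,y,1/F]$.

Consider identities
\begin{equation}\label{eq:expansion}
 \widetilde g^s=\chi(s)+s(\tau-1)A+s^lB,
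\end{equation}
where $\chi$ is a polynomial in $s$, and $A,B$ are power series in $s$ with coefficients in this ring, convergent near compact subsets of $\Gamma$ for small $s$. There is such an identity with $l=1$. If $P=B|_{s=0}$ is constant on $\Gamma$, then $P$ is a constant plus a multiple of $F-1$. Since $F-1=\tau-1+O(s)$, we obtain an identity with $l+1$ in place of $l$.

This cannot go on for ever. Otherwise the derivative of $\widetilde g^s$ along the curves $\{\tau=1\}$ would vanish to infinite order in $s$, and $g$ would be constant on a curve. So \eqref{eq:expansion} holds for some $l$ with $P$ nonconstant on $\Gamma$. The restriction of $P$ to $\Gamma$ is polynomial, and it is proper because $\Gamma$ has one end.

Fix $z^*,z^{**}\in\Gamma$ and a path in $\Gamma$ between them. For small $s>0$, deform it to a path in $\{\tau=1\}$ with endpoints $z_s\to z^*$ and $z'_s\to z^{**}$. Put $Y_s(L)=Y(g^s,z_s,Ls^l)$. By \eqref{eq:expansion}, the deformed path lies in $Y_s(L)$ for a sufficiently large fixed $L$.

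On the other hand, consider a point of $Y_s(CL)$ in a fixed small neighborhood of the compact set $\Gamma\cap\{|P-P(z^*)|\le CL+1\}$. The first component of $g^s$ gives $\tau-1=O(s^l)$ at this point. Then \eqref{eq:expansion} gives $|P-P(z^*)|\le CL+o(1)$. By connectedness, $Y_s(CL)$ does not leave the neighborhood when $s$ is small. In particular, $|F-1|<1$ on $Y_s(CL)$.

The map $z\mapsto F(z)^{-1/(m_1m_2)}\cdot z$ therefore sends $Y_s(CL)$ holomorphically into $\Gamma$. Applying \eqref{eq:sublevel} at $s\cdot z_s$ and letting $s\to0$, we get $k_\Gamma(z^*,z^{**})\le C$. The two points were arbitrary, so this contradicts the unboundedness of $k_\Gamma$. Theorem~\ref{thm:three} is proved.\qed

\section{Polynomial curves and the proof of Theorem~\ref{thm:curves}}\label{sec:curves}
We have $\Omega_{f,m}=\Omega_g$ with $g=(f,V)$, where $V$ lists the monomials of degree $m$, scaled so that $|V(z)|=|z|^m$. The map $V$ is an immersion off the origin. In this section, distances in a set are measured by chains of holomorphic discs lying in that set.

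The next lemma is where the assumption $n\ge4$ enters.

\begin{lemma}\label{lem:shell}
There are $c_1,C>0$ such that, for $|c|\le c_1$ and $0\le\eta\le c_1$, the set $\{|z|=1,\ |f-c|\le\eta\}$ has diameter at most $C$ in $\{|z|<2,\ |f-c|\le2\eta\}$.
\end{lemma}
\begin{proof}
The link $\{|z|=1,\ f=0\}$ is compact. It is connected, being a circle bundle over a hypersurface in $\mathbb P^{n-2}$ with $n-2\ge2$. Cover it by the halves of finitely many coordinate polydiscs in $\{|z|<2\}$, centered on the link, in each of which $f$ is the first coordinate. The slices of these halves at the level $f=0$ have a connected union. The same is then true at every small level $f=c$.

If $c_1$ is small, the halves cover the given set. From any of its points, move to the level $f=c$ along the first coordinate. Then move through the slices at that level. Each step has bounded length, and the number of steps is bounded.
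\end{proof}

One polynomial curve now serves as an exit from all points of $X_f$.

\begin{lemma}\label{lem:exit}
Suppose that $\Phi:\C\to X_f$ is a nonconstant polynomial map. There are $R_0,C$ such that, for $R\ge R_0$, every $x\in X_f$ with $|x|\le R$ is at distance at most $C$ from the sphere $\{|z|=R\}$ in $X_f\cap\{|z|<CR\}$.
\end{lemma}
\begin{proof}
Take $R_0>|\Phi(0)|$ with $R_0^{-d}\le c_1$. The curve $\Phi(\C)$ meets every sphere of radius at least $R_0$. If $|x|\ge R_0$, then Lemma~\ref{lem:shell}, rescaled and with $\eta=0$, joins $x$ to a point of this curve of the same norm, with bounded length. If $|x|\le R_0$, then $x$ is joined to $\Phi(0)$ with bounded length in a fixed bounded part of $X_f$. Here we use that $X_f$ is smooth and connected.

Let $l=\deg\Phi$. The set $\{|\Phi|\le R\}$ lies in a disc of radius $CR^{1/l}$, and $\Phi$ maps the double of that disc into $\{|z|<C'R\}$. So we can continue along the curve to the sphere, again with bounded length.
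\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:curves}]
For (i), we apply Proposition~\ref{prop:sublevel}(ii). By Lemma~\ref{lem:tame}(ii), it is enough to show that $(g,z_j,\eps_j)$ is tame when $z_j\to0$ and $\eps_j\to0$. Put $s_j=|z_j|$ and $R_j=\eps_j^{1/m}$. After passing to a subsequence, there are two cases.

Suppose first that $s_j/R_j\to\infty$. We may assume that $z_j/s_j\to z^*$ and $\partial_1f(z^*)\ne0$. Put $\tau_j=\eps_js_j^{1-m}$, and define $\Phi_j(\xi)$ near $z_j$ by
\[
 f=f(z_j)+\eps_j\xi_1,\qquad z_i=(z_j)_i+\tau_j\xi_i\quad(2\le i\le n-1).
\]
We have $\tau_j/s_j\to0$ and $\eps_js_j^{1-d}/\tau_j\to0$. By homogeneity, $(\Phi_j-z_j)/\tau_j$ converges to a linear isomorphism $v(\xi_2,\ldots,\xi_{n-1})$ onto $\ker df_{z^*}$. Hence $(g\circ\Phi_j-g(z_j))/\eps_j$ converges to the injective linear map $(\xi_1,dV_{z^*}v)$. Lemma~\ref{lem:tame}(i) gives tameness.

Suppose next that $s_j/R_j$ is bounded. After dividing $z$ by $R_j$, the set $Y(g,z_j,\eps_j)$ lies in
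\[
 \{|z|<K,\ |f-b_j|<\eta_j\},\qquad b_j=f(z_j)/R_j^d,\quad\eta_j=R_j^{m-d}.
\]
Here $b_j$ is bounded, $\eta_j\to0$, and $K$ is a constant which we may take as large as we wish. Every point of this set can be joined to the sphere $\{|z|=K\}$ with bounded length, inside its own level set of $f$ and inside $\{|z|<CK\}$. On the level $f=0$ we use a line through the origin. The other levels are dilates of $X_f$, and we use Lemma~\ref{lem:exit}.

By Lemma~\ref{lem:shell}, the points so reached are at bounded mutual distance in $\{|z|<2K,\ |f-b_j|\le2\eta_j\}$. In the original variables, all these chains of discs lie in $Y(g,z_j,C\eps_j)$ for a larger constant $C$. So the sequence is tame, and (i) follows.

For (ii), suppose that $\Omega_{f,m}$ is hyperbolic, and let $C$ be as in \eqref{eq:sublevel} at the origin. Fix $x,y\in X_f$ and a path in $X_f$ between them. For small $\lambda>0$ put $\eps=\lambda^{d+1/2}$. On the dilate of the path by $\lambda$, the function $f$ is constant and $|V|=O(\lambda^m)=o(\eps)$. So $\lambda y\in Y(g,\lambda x,\eps)$.

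On $Y(g,\lambda x,C\eps)$ we have $|f/\lambda^d-1|<1$. Thus $z\mapsto z/f(z)^{1/d}$ maps this set holomorphically into $X_f$, and it sends $\lambda x,\lambda y$ to $x,y$. Hence $k_{X_f}(x,y)\le C$ for all $x,y$, and (ii) follows.
\end{proof}

Both cases of the theorem occur, with the same type and multitype.

\begin{corollary}\label{cor:fermat}
Let $n\ge4$ and $m>d\ge2$.
\begin{enumerate}
\item The domain $\Omega_{f,m}$ is Gromov hyperbolic if $f=z_1^d+\cdots+z_{n-1}^d$. It is also Gromov hyperbolic for every $f$ as above if $d<n-1$.
\item If $d$ is sufficiently large in terms of $n$, then $\Omega_{f,m}$ is not Gromov hyperbolic for all $f$ in a nonempty Zariski open set. For $n=4$ and every $d\ge5$, it is not Gromov hyperbolic for all $f$ in a nonempty Euclidean open set.
\end{enumerate}
\end{corollary}
\begin{proof}
The Fermat hypersurface contains the line $(t,e^{i\pi/d}t,1,0,\ldots,0)$. In general, for $x\in X_f$, the identity $f(x+tv)\equiv1$ amounts to $d$ homogeneous equations on $v\in\C^{n-1}$. These have a nonzero solution if $d<n-1$. This proves (i).

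The hypersurface $X_f$ maps holomorphically onto $\mathbb P^{n-2}\setminus\{f=0\}$. By a theorem of Brotbek and Deng \cite{BD19}, this complement is hyperbolically embedded, and hence complete hyperbolic, for general $f$ of large degree. By a theorem of Zaidenberg \cite{Zai89}, the same holds for a nonempty open set of smooth plane curves of each degree $d\ge5$. A noncompact complete hyperbolic manifold has unbounded Kobayashi distance, so $k_{X_f}$ is unbounded in both cases. This proves (ii).
\end{proof}

\end{document}
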